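\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\wt{\widetilde}
\def\ii{\mathrm i}

\begin{document}
\renewcommand{\refname}{Bibliography}

\title[On germs branched over $u^{d_1}=v^{d_2}$]
{On germs $\C^2\to\C^2$ branched over the curve $u^{d_1}=v^{d_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Orevkov's classification of germs $(\C^2,0)\to(\C^2,0)$
with irreducible ramification curve and branch curve $u^{d_1}=v^{d_2}$.
Such a germ is quasihomogeneous, and its normal form is found by factoring $uv$.
\end{abstract}

\maketitle

This note gives a simpler proof of the main theorem of Orevkov's paper
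\cite[Theorem~2]{O}, which describes a class of germs $(\C^2,0)\to(\C^2,0)$ branched over
$u^{d_1}=v^{d_2}$ in terms of Belyi functions. Quadratic ramification had been treated
by Manfredini and Pignatelli \cite{MP1}, \cite[Theorem~1.2]{MP2} and by Kulikov
\cite[Theorem~4]{K2}. Belyi functions were attached to germs branched over $ADE$ curves
in \cite{K1}.

To my knowledge, the only previous proof for an arbitrary ramification order is that
of \cite{O}. It resolves the unknown mapping, analyses the coverings of the exceptional
chains, derives a system of equations for their determinants and degrees, and solves it.
Here the classification needs no resolution. The circle action that preserves the branch
curve lifts to the source and makes $u$ and $v$ quasihomogeneous polynomials. Their
product has no multiple factors, and the two cases of the theorem correspond to the two
ways of distributing the factors $x$ and $y$ between $u$ and $v$. The resolution data
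listed in the theorem are then the orders of stabilizers of orbits.

The tools are classical: Cartan's linearization of circle actions \cite{C}, and the
description of a surface with a $\C^*$-action by its orbits \cite{OW}.
Formula \eqref{eq.J} and its use in Part (I) of the theorem come from \cite{O}.
The new part is the reduction in \S\ref{sect.lemma}.
In \S\ref{sect.exist} we also prove directly that the required Belyi functions exist,
which \cite{O} deduces from Zannier's theorem \cite{Z}.


\section{The setting}\label{sect.setting}

Fix coprime integers $d_1,d_2>1$, the curve $C=\{u^{d_1}=v^{d_2}\}$, and a ball
$U\subset\C^2$ with center $0$. We consider finite branched coverings
$F=(u,v):\wt U\to U$ whose Jacobian $J$ has divisor $(n-1)\wt C$, where $\wt C$ is an
irreducible curve lying over $C$. The number $n$ is the {\it ramification order};
we allow $n=1$. The hypotheses of \cite{O} are:
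\begin{itemize}
\item[(A1)] $F$ is holomorphic, $\wt U$ is a domain in $\C^2$, and $F(0)=0$;
\item[(A2)] $F$ maps every irreducible component of $F^{-1}(C)$ bijectively onto $C$.
\end{itemize}
Coverings are {\it equivalent} if they differ by a biholomorphism of their sources.
For a smaller ball $U'$ with center $0$, the inclusion $U'\setminus C\subset U\setminus C$
is a homotopy equivalence. Hence $F^{-1}(0)=\{0\}$, and an equivalence over $U'$ extends
over $U\setminus C$ and then, by Riemann's extension theorem, over $U$. So it is enough to
work with germs at $0$. By (A2), the germ of $\wt C$ is also irreducible.

The following notions are needed only for the last assertion of Part (I) of the theorem.
The {\it determinant} of a chain of curves is the determinant of minus its intersection
matrix. Let $X\to U$ be the minimal embedded resolution of $C$. Its exceptional curve
consists of the component $E_0$ met by the proper transform of $C$, and of two chains
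$E_1,E_2$ of determinants $d_1,d_2$ attached to $E_0$.
The {\it minimal SNC-model} of $F$ is its holomorphic lift $f:\wt X\to X$, where $\wt X$
is obtained from $\wt U$ by blowups over $0$ and $f$ contracts no $(-1)$-curve.
By Stein factorization, $\wt X$ is the minimal resolution of the normalization of $X$ in
the covering. We say that the model has {\it parameters}
$\big(d_i^{(j)},m_i^{(j)}\big)$, $i=1,2$, $1\le j\le\ell_i$, if:
\begin{itemize}
\item exactly one irreducible curve $\wt E_0$ is mapped onto $E_0$;
\item $f^{-1}(E_i)$ consists of $\ell_i$ disjoint chains of rational curves, of
determinants $d_i^{(j)}$;
\item the $j$-th chain meets $\wt E_0$ transversally at one point, which lies on an end of
the chain, and $f|_{\wt E_0}$ has ramification order $m_i^{(j)}$ there.
\end{itemize}


\section{Belyi functions and Jacobians}\label{sect.belyi}

Let $k_1,k_2$ be coprime positive integers, let $l_1,l_2\ge0$, and let $\nu\in\{0,1\}$.
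Give $x$ and $y$ the weights $k_2$ and $k_1$, and put $t=y^{k_2}/x^{k_1}$.
To non-zero polynomials $g_1,g_2$ with $\deg g_i\le l_i$ we associate the mapping
\begin{equation}\label{eq.F}
   u=x^\nu G_1,\qquad v=x^{1-\nu}y\,G_2,\qquad\text{where}\quad G_i=x^{k_1l_i}g_i(t).
\end{equation}
Throughout this section we assume that $u$ and $v$ have weighted degrees $d_2$ and $d_1$:
\begin{equation}\label{eq.d}
   d_2=\nu k_2+l_1k_1k_2,\qquad d_1=k_1+(1-\nu)k_2+l_2k_1k_2 .
\end{equation}
Put $m_1=d_{2-\nu}/k_1$, $\;m_2=d_2/k_2$, $\;N=d_1d_2/(k_1k_2)$, and
\begin{gather*}
   g(t)=\frac{v^{d_2}}{u^{d_1}}=\frac{t^{m_2}g_2(t)^{d_2}}{g_1(t)^{d_1}},\\
   h(t)=t g_1g_2\,\frac{g'}{g}=m_2g_1g_2-d_1tg_1'g_2+d_2tg_1g_2' .
\end{gather*}
Since $u=x^{m_2}g_1(t)$, we have
$$
   d_2\,\frac{du}{u}\wedge\frac{dv}{v}=\frac{du}{u}\wedge\frac{dg}{g}
   =m_2\,\frac{tg'}{g}\;\frac{dx}{x}\wedge\frac{dt}{t}
   =d_2\,\frac{tg'}{g}\;\frac{dx}{x}\wedge\frac{dy}{y}.
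$$
As $uv=xy\,G_1G_2$, the Jacobian of \eqref{eq.F} is
\begin{equation}\label{eq.J}
   J=x^{k_1(l_1+l_2)}\,h(t).
\end{equation}

Call the pair $(g_1,g_2)$ {\it reduced} if $uv$ has no multiple factors, that is, if
$\deg g_i=l_i$ and $tg_1g_2$ has only simple roots. In this case the zeros and poles of
$g$ are:
\begin{itemize}
\item $l_1$ poles of order $d_1$ at the roots of $g_1$;
\item $l_2$ zeros of order $d_2$ at the roots of $g_2$;
\item a zero of order $m_2$ at $0$;
\item a zero (if $\nu=0$) or a pole (if $\nu=1$) of order $m_1$ at $\infty$.
\end{itemize}
The last item holds because $m_2+l_2d_2-l_1d_1=(2\nu-1)m_1$ by \eqref{eq.d}.
Counting poles, we get $\deg g=l_1d_1+\nu m_1=N$.

A {\it Belyi function} is a rational function unramified outside the fibers over
$0,1,\infty$.

\begin{lemma}\label{lem.belyi}
Let $(g_1,g_2)$ be reduced, $g_1(1)=g_2(1)=1$, and $n=l_1+l_2+1$.
The following are equivalent:
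\begin{itemize}
\item[\rm(i)] $g$ is a Belyi function with ramification orders $(n,1,\dots,1)$ over $1$,
the order $n$ occurring at $t=1$;
\item[\rm(ii)] $h$ is a non-zero constant multiple of $(t-1)^{n-1}$;
\item[\rm(iii)] $J$ is a non-zero constant multiple of $(y^{k_2}-x^{k_1})^{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Away from the zeros and poles of $g$, the functions $g'$ and $h$ vanish to the same
orders. Since $g(1)=1$ and $\deg h\le n-1$, this gives (i)$\Leftrightarrow$(ii).
Formula \eqref{eq.J} gives (ii)$\Leftrightarrow$(iii).
\end{proof}


\section{The main lemma: lifting the circle action}\label{sect.lemma}

\begin{lemma}\label{lem.main}
Let $F$ satisfy {\rm(A1)} and {\rm(A2)}. After a change of coordinates in the source, and
possibly the exchange $(u,d_1)\leftrightarrow(v,d_2)$, it has the form
\eqref{eq.F}, \eqref{eq.d} with a reduced pair $(g_1,g_2)$.
\end{lemma}

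\begin{proof}
{\it Step 1: $F$ is quasihomogeneous.}
The rotations $\rho_\theta(u,v)=(e^{\ii d_2\theta}u,\,e^{\ii d_1\theta}v)$ preserve
$U\setminus C$. They therefore lift to a flow $\wt\rho_\theta$ of biholomorphisms of the
unramified covering space $\wt U\setminus F^{-1}(C)$. This flow preserves $\|F\|$, and $F$
is proper. So, by the theorems of Riemann and Montel, it extends to a continuous flow of
biholomorphisms of $\wt U$, which fixes $0$. The flow is periodic, since $\wt\rho_{2\pi}$
is a deck transformation of a finite covering.

By Cartan's theorem, a periodic flow of biholomorphisms is linear in suitable coordinates
near a fixed point. (The coordinate change is the average of
$(d_0\wt\rho_\theta)^{-1}\circ\wt\rho_\theta$ over a period.) Diagonalizing, we get
$$
   \wt\rho_\theta(x,y)=(e^{\ii a\theta}x,\;e^{\ii b\theta}y),\qquad a,b\in\Q .
$$
The relation $F\circ\wt\rho_\theta=\rho_\theta\circ F$ says that $u$ and $v$ contain only
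monomials $x^py^q$ with $ap+bq=d_2$ and $ap+bq=d_1$ respectively. As $F$ contracts neither
axis, these monomials include a power of $x$ and a power of $y$. Hence $a,b>0$, and $u,v$
are polynomials.

Write $(a,b)=(k_2/r,\,k_1/r)$ with coprime positive integers $k_1,k_2$, and let $\C^*$ act
on the source and on the target by
\begin{equation}\label{eq.action}
   \lambda\cdot(x,y)=(\lambda^{k_2}x,\lambda^{k_1}y),\qquad
   \lambda\cdot(u,v)=(\lambda^{d_2}u,\lambda^{d_1}v).
\end{equation}
Both $rd_1$ and $rd_2$ are integers, so $r$ is a positive integer, and
$F(\lambda\cdot z)=\lambda^r\cdot F(z)$. From now on we regard $F$ as a polynomial mapping
of $\C^2$. Every orbit has $0$ in its closure, so this mapping is still finite, is
branched only over $C$, and satisfies (A2).

\smallskip
{\it Step 2: $r=1$.}
Suppose that $r>1$, and let $\zeta$ be a primitive $r$-th root of unity. It preserves the
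fibers of $F$. It also preserves each component of $F^{-1}(C)$, since these are closures
of orbits. By (A2), $\zeta$ fixes $F^{-1}(C)$ pointwise. But $\zeta$ acts non-trivially,
because $\gcd(k_1,k_2)=1$. Hence $F^{-1}(C)$ lies in a coordinate axis, say in $\{x=0\}$.

Put $P(y)=u(1,y)$ and $Q(y)=v(1,y)$. The polynomial $P^{d_1}-Q^{d_2}$ has no roots, so it
is a non-zero constant. Thus $P$ and $Q$ are coprime. They are non-constant, as $F$ does
not contract the line $x=1$. Now $d_1P^{d_1-1}P'=d_2Q^{d_2-1}Q'$ shows that $P$ divides
$Q'$ and $Q$ divides $P'$, whence $\deg P<\deg Q<\deg P$. This contradiction proves that
$r=1$, that is, $u$ and $v$ have weighted degrees $d_2$ and $d_1$.

\smallskip
{\it Step 3: factoring $uv$.}
The curve $C$ meets $\{uv=0\}$ only at $0$, so $F$ is unramified over the rest of
$\{uv=0\}$. Hence the polynomial $uv$ has no multiple factors. Being quasihomogeneous, it
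is, up to a constant, a product of at least two distinct factors from the list
$$
   x,\qquad y,\qquad y^{k_2}-c\,x^{k_1}\quad(c\ne0).
$$
If $x$ does not divide $uv$, then each of $u,v$ contains a power of $y$. So $k_1$ divides
both $d_1$ and $d_2$, and $k_1=1$. Then $uv$ has a factor $y^{k_2}-cx$, and we take it as
a new coordinate $x$, of the same weight. If now $y$ does not divide $uv$, we change $y$
in the same way, keeping $x$. Thus we may assume that $xy$ divides $uv$ and, exchanging $u$
and $v$ if necessary, that $y$ divides $v$. Put $\nu=1$ if $x$ divides $u$, and $\nu=0$
otherwise. Collecting the binomial factors of $u$ and $v$ into $G_1$ and $G_2$, we obtain
\eqref{eq.F} with a reduced pair. Step 2 gives \eqref{eq.d}.
\end{proof}


\section{The main theorem}\label{sect.main}

In the table below, $k_1,k_2$ are coprime positive integers, $l_1,l_2\ge0$, and
$\mathbf d_i$ stands for $d_i$ repeated $l_i$ times.
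$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
        & \text{Case (a), }\ \nu=0            & \text{Case (b), }\ \nu=1\\ \hline
m_1,\ m_2 & l_1k_2,\quad l_1k_1               & k_2l_2+1,\quad k_1l_1+1\\
d_1,\ d_2 & k_1+k_2+l_2k_1k_2,\quad l_1k_1k_2 & k_1m_1,\quad k_2m_2\\
N       & l_1d_1                              & m_1m_2\\
\alpha;\ \beta & (\mathbf d_1);\quad(m_1,m_2,\mathbf d_2)
                                              & (m_1,\mathbf d_1);\quad(m_2,\mathbf d_2)\\ \hline
\text{conditions} & l_1k_1k_2\ge2,            & k_1+l_2>1,\quad k_2+l_1>1,\\
        & \gcd(l_1,d_1)=1                     & \gcd(m_1,m_2)=1
\end{array}
$$

\begin{theorem}[Orevkov {\cite[Theorem 2]{O}}]\label{th.main}
{\rm(I)}. Take numbers as in Case {\rm(a)} or {\rm(b)}, and put $n=l_1+l_2+1$.
Let $g$ be a Belyi function whose ramification orders over $\infty$, $0$, $1$ are
$\alpha$, $\beta$, $(n,1,\dots,1)$, the orders $m_1,m_2,n$ occurring at $t=\infty,0,1$.
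Write $g=t^{m_2}g_2^{d_2}/g_1^{d_1}$ with $\deg g_i=l_i$ and $g_i(1)=1$.

Then \eqref{eq.F} defines a covering $F:\C^2\to\C^2$ of degree $N$, branched over $C$,
with ramification order $n$ along $\wt C=\{x^{k_1}=y^{k_2}\}$. It satisfies {\rm(A1)} and
{\rm(A2)}, and its minimal SNC-model has the following parameters.
\begin{itemize}
\item[\rm(a)] $\ell_1=l_1$ and $\ell_2=l_2+2$. The pairs $\big(d_2^{(j)},m_2^{(j)}\big)$
for $j=1,2$ are $(k_j,m_j)$. All other pairs $\big(d_i^{(j)},m_i^{(j)}\big)$ are $(1,d_i)$.
\item[\rm(b)] $\ell_i=l_i+1$. The pairs $\big(d_i^{(1)},m_i^{(1)}\big)$ for $i=1,2$ are
$(k_i,m_i)$. All other pairs $\big(d_i^{(j)},m_i^{(j)}\big)$ are $(1,d_i)$.
\end{itemize}

{\rm(II)}. Every covering satisfying {\rm(A1)} and {\rm(A2)} is equivalent to one of
these, possibly after the exchange $(u,d_1)\leftrightarrow(v,d_2)$.
\end{theorem}

\begin{proof}
The values of $d_i$, $m_i$, $N$ in the table are those of \S\ref{sect.belyi} for $\nu=0$
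and $\nu=1$. The conditions in the table say exactly that $d_1,d_2$ are coprime and
greater than $1$. Indeed, $d_1$ is automatically coprime to $k_1k_2$ in Case (a), and
$k_i$ is automatically coprime to $m_{3-i}$ in Case (b).

\smallskip
(I). The pair $(g_1,g_2)$ is reduced. So the quasihomogeneous polynomials $u,v$ have no
common zero except $0$, and $F$ is finite. By Lemma~\ref{lem.belyi}, the divisor of $J$ is
$(n-1)\wt C$. The mapping $F$ commutes with the actions \eqref{eq.action} and
$F(1,1)=(1,1)$, so $F(\wt C)=C$. The action on $\{uv\ne0\}$ in the target is free, hence
every orbit lying over this set is mapped bijectively onto its image. This gives (A2).
The orbits in $\C^2\setminus0$ are parametrized by $t$ in the source and by
$v^{d_2}/u^{d_1}$ in the target, and $F$ acts on them as $g$. Therefore
$\deg F=\deg g=N$.

To find the SNC-model, consider the weighted blowup of the target,
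$$
   Y=\big((\C^2\setminus0)\times\C\big)\big/\C^*\longrightarrow\C^2,\qquad
   (z,s)\mapsto s\cdot z,
$$
where $\lambda\cdot(z,s)=(\lambda\cdot z,\lambda^{-1}s)$. Let $\wt Y$ be the analogous
blowup of the source. Then $F\times\mathrm{id}$ induces a finite mapping $\wt Y\to Y$,
which is $g$ on the exceptional curves $\{s=0\}$. The surface $X$ is the minimal
resolution of $Y$, with $E_1$ and $E_2$ lying over the two singular points
$p_1=\{u=s=0\}$ and $p_2=\{v=s=0\}$. Over $Y\setminus\{p_1,p_2\}$ all stabilizers are
trivial, so there $\wt Y$ is smooth and coincides with $\wt X$. Thus $\wt E_0$ is the
proper transform of $\{s=0\}$, and $f|_{\wt E_0}=g$.

Let $q\in\wt Y$ lie over $p_1$; the case of $p_2$ is symmetric. Represent $q$ by $(z,0)$
with $F(z)=(0,1)$. The stabilizer of $z$ is a group of roots of unity
$\mu_k\subset\mu_{d_1}$. Since $F$ is biholomorphic near $z$, the functions $u,s$ are
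local coordinates on the slice $\{v=1\}$ both in the source and in the target. So the germ
of $\wt Y\to Y$ at $q$ is the natural mapping
$$
   \C^2/\mu_k\longrightarrow\C^2/\mu_{d_1},\qquad
   \zeta\cdot(u,s)=(\zeta^{d_2}u,\;\zeta^{-1}s).
$$
This mapping and the resolution $X\to Y$ are toric, and normalization and minimal
resolution keep surfaces toric. Hence, over $q$, the surface $\wt X$ is a toric resolution
of $\C^2/\mu_k$, where $\mu_k$ acts freely off $0$. Its exceptional curve is non-empty,
since it maps onto $E_1$. By the Hirzebruch--Jung description \cite[\S2.6]{F}, and because
blowups preserve the determinant, this curve is a chain of rational curves of determinant
$k$, met transversally at one end by the proper transform of $\{s=0\}$.

Finally, \eqref{eq.action} shows that the stabilizer has order $k_1$ at $t=\infty$, order
$k_2$ at $t=0$, and order $1$ elsewhere. Combined with the list of zeros and poles of $g$
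in \S\ref{sect.belyi}, this gives the stated parameters.

\smallskip
(II). By Lemma~\ref{lem.main}, we may assume that $F$ is given by \eqref{eq.F},
\eqref{eq.d} with a reduced pair. So its numerical data are as in Case (a) or (b).
If $l_1=l_2=0$, then $\nu=1$ and $F$ becomes the identity after rescaling $x$ and $y$;
this is Case (b) with $g=t$.

Otherwise $J$ is quasihomogeneous of positive degree $(l_1+l_2)k_1k_2$, by \eqref{eq.J}.
Its zero set $\wt C$ is irreducible, and is not an axis, because the axes are mapped into
$\{uv=0\}$. Rescale $x$ and $y$ so that the point of $\wt C$ over $(1,1)$ becomes $(1,1)$.
Then $g_1(1)=g_2(1)=1$ and $\wt C=\{x^{k_1}=y^{k_2}\}$. Comparing degrees, we see that $J$
is a non-zero constant multiple of $(y^{k_2}-x^{k_1})^{l_1+l_2}$. Hence $n=l_1+l_2+1$, and
by Lemma~\ref{lem.belyi}, $g$ is a Belyi function as in Part (I).
\end{proof}


\section{Existence of the Belyi functions}\label{sect.exist}

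The next statement is not used in the proof of Theorem~\ref{th.main}; it shows that all
the listed cases occur. It is known: see \cite[\S2 and Remark~4]{O}, where it is derived
from \cite{Z} and from the Pakovich--Zvonkin classification of weighted trees.
For our data there is a direct proof. It is close in spirit to Kochetkov's study of such
functions through polynomial systems \cite{Ko}, and it uses the classical argument on
bilinear mappings without zero divisors.

\begin{propos}
For any numbers as in Case {\rm(a)} or {\rm(b)} there is a function $g$ as in
Theorem~{\rm\ref{th.main}(I)}. It is unique if $l_1l_2=0$, in particular if $n=2$.
\end{propos}

\begin{proof}
The polynomial $h$ depends bilinearly on $(g_1,g_2)$. Suppose that $h=0$ with
$g_1,g_2\ne0$. Then $v^{d_2}/u^{d_1}$ is constant, so up to constant factors $u=R^{d_2}$
and $v=R^{d_1}$, where $R$ is a polynomial of weighted degree $1$. This is impossible,
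since $xy$ divides $uv$. Thus $(g_1,g_2)\mapsto h$ defines a morphism
$$
   \P^{l_1}\times\P^{l_2}\longrightarrow\P^{l_1+l_2}.
$$
It is the Segre embedding followed by a linear projection whose center misses the image.
So it is finite, hence surjective. If $l_1l_2=0$, it is a linear isomorphism, which gives
the uniqueness by Lemma~\ref{lem.belyi}.

Choose $g_1,g_2$ with $h=(t-1)^{l_1+l_2}$. The two extreme coefficients of $h$ show that
$\deg g_i=l_i$ and $g_i(0)\ne0$. Let $c$ be a root of $g_1g_2$, of multiplicity $a$ for
$g_1$ and $b$ for $g_2$. The residue $d_2b-d_1a$ of $g'/g$ at $c$ is non-zero, because
$\gcd(d_1,d_2)=1$ and $b\le l_2<d_1$. So $h$ vanishes at $c$ to order exactly $a+b-1$,
which is less than $l_1+l_2$. It follows that $c\ne1$ and $a+b=1$. Thus the pair is
reduced and can be normalized by $g_i(1)=1$, and Lemma~\ref{lem.belyi} applies.
\end{proof}


\end{document}
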